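\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ot}{\otimes}
\newcommand{\Sym}{\mathcal S}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcH}{\mathcal H}
\newcommand{\Range}{\par\smallskip\noindent{\it Range:} }
\newcommand{\Graphs}{\par\smallskip\noindent{\it Graphs:} }
\newcommand{\Rule}{\par\smallskip\noindent{\it Rule:} }

\begin{document}
\title[Branching beyond the stable range]{Branching rules for classical symmetric pairs\\ beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
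\maketitle

\section{Introduction}

Let $H$ be a reductive subgroup of a complex reductive group $G$. For irreducible representations $V$ of $G$ and $W$ of $H$, write $[V,W]$ for the number of times $W$ occurs in $V$. Howe, Tan and Willenbring \cite{HTW} consider the ten families of classical symmetric pairs $H\subset G$. For each family they show that $[V,W]$ equals a sum $S$ of products of Littlewood--Richardson coefficients, provided that the partitions labelling $V$ and $W$ are short compared with the rank.

We ask how far each formula remains true, and which of the objects counted by $S$ must be discarded once it fails. For all ten families we find the optimal range in terms of the column lengths of the labels. For nine families we remove the range altogether. We realize $S$ as a number of graphs, and show that in every rank $[V,W]$ counts those graphs which avoid an explicit configuration. For instance, the tensor product multiplicities of $Sp_{2n}$ come from the Newell--Littlewood formula by discarding the graphs with $n+1$ mutually crossing edges.

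Rules of this kind were known for three of the nine families, and positive rules of other kinds for the rest; see \S2.5. For the tenth family, $O_n\subset O_n\times O_n$, we obtain the optimal range but no rule outside it.

\subsection{Parametrization of Representations}
We use the labels of \cite{HTW}. A partition $\la$ has length $\ell(\la)$ and conjugate $\la'$, and we put $d(\la)=\la'_1+\la'_2$. The irreducible representations are
\[
\begin{array}{lll}
F^{(\la^+,\la^-)}_{(n)}&\text{of }GL_n,&\ell(\la^+)+\ell(\la^-)\le n,\\[2pt]
E^\la_{(n)}&\text{of }O_n,&d(\la)\le n,\\[2pt]
V^\la_{(2n)}&\text{of }Sp_{2n},&\ell(\la)\le n.
\end{array}
\]
Labels obeying these inequalities are \emph{admissible}. We write $c^\la_{\mu\nu}$ and $c^\la_{\mu\nu\de}$ for the coefficients of the Schur function $s_\la$ in $s_\mu s_\nu$ and $s_\mu s_\nu s_\de$. The partition $2\de$ has even rows, and $(2\de)'$ has even columns.

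\subsection{Littlewood--Richardson Graphs}
Our graphs have vertices $1,\dots,N$ and may have multiple edges. They have no loops unless we say so. The vertices are divided into intervals called \emph{blocks}. There is one block $[\ka]$ for each partition $\ka$ in the problem, with $\ell(\ka)$ vertices unless stated otherwise. Each problem specifies the order of the blocks and the permitted edges. An edge of type $\la\mu$ joins $[\la]$ to $[\mu]$.

Let $v,v+1$ lie in one block. Each problem also specifies a \emph{reading order} on the other vertices: increasing, decreasing, or cyclic ($v+2,\dots,N,1,\dots,v-1$). Given a graph $T$, visit the other vertices $u$ in this order. At $u$, write a $2$ for each edge from $u$ to $v+1$, and then a $1$ for each edge from $u$ to $v$. The result is the word $w_v(T)$. When loops are permitted, $u$ visits $v$ and $v+1$ as well, and a loop is counted twice.

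We call $T$ an \emph{LR graph} if the $i$th vertex of each block $[\ka]$ has degree $\ka_i$, and each $w_v(T)$ is a lattice word, that is, no prefix has more $2$'s than $1$'s.

Write edges as $(k,l)$ with $k\le l$. Edges $(k_1,l_1),\dots,(k_r,l_r)$ with $k_1<\dots<k_r$ form
\[
\begin{array}{ll}
\text{an \emph{$r$-chain}}&\text{if } l_1<\dots<l_r,\\
\text{an \emph{$r$-crossing}}&\text{if } k_r<l_1<\dots<l_r,\\
\text{an \emph{$r$-nest}}&\text{if } k_r<l_r<\dots<l_1.
\end{array}
\]
A \emph{path} is a sequence of pairs which starts at $(1,N)$, each step raising the first entry or lowering the second by one. Following \cite{JK1}, a \emph{double path} consists of two paths which share only $(1,N)$ and end at $(t-1,t)$ and $(t,t+1)$ for some $t$. The \emph{width} of $T$ is the largest number of edges of $T$, counted with multiplicity, on one double path.

\section{Statement of the results}

The cases are grouped and numbered as in \cite{HTW}. Sums run over all partitions other than the labels.

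\medskip
\noindent{\bf Main Theorem.} {\it Let the labels be admissible.
\begin{enumerate}
\item[(i)] In all ten cases the multiplicity is at most $S$, with equality whenever the Range condition holds.
\item[(ii)] Each Range condition is optimal. Choose upper bounds for the numbers $\ell(\ka)$ and $d(\ka)$ which occur in it, the bounds themselves obeying the admissibility inequalities. If the bounds violate the Range condition, then some labels within the bounds have multiplicity less than $S$.
\item[(iii)] Wherever a Rule is given, $S$ is the number of LR graphs described. In every rank, the multiplicity is the number of those which obey the Rule.
\end{enumerate}}

\subsection{Diagonal}

\subsubsection{$GL_n\subset GL_n\times GL_n$}
For $[F^{(\mu^+,\mu^-)}_{(n)}\ot F^{(\nu^+,\nu^-)}_{(n)},F^{(\la^+,\la^-)}_{(n)}]$,
\[
S=\sum c^{\la^+}_{\al_2\al_1}c^{\mu^+}_{\al_1\ga_1}c^{\nu^-}_{\ga_1\be_2}c^{\la^-}_{\be_2\be_1}c^{\mu^-}_{\be_1\ga_2}c^{\nu^+}_{\ga_2\al_2}.
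\]
\Range $\min\{\ell(\mu^+)+\ell(\nu^+)+\ell(\la^-),\ \ell(\mu^-)+\ell(\nu^-)+\ell(\la^+)\}\le n$.

\smallskip\noindent
No Rule is needed here. Twisting by powers of the determinant makes $\la^-,\mu^-,\nu^-$ empty, and then the Range condition holds.

\subsubsection{$O_n\subset O_n\times O_n$}
For $[E^\mu_{(n)}\ot E^\nu_{(n)},E^\la_{(n)}]$, \ $S=\sum c^\la_{\al\be}c^\mu_{\al\ga}c^\nu_{\be\ga}$.
\Range $d(\la)+d(\mu)+d(\nu)\le 2n+1$.

\subsubsection{$Sp_{2n}\subset Sp_{2n}\times Sp_{2n}$}
For $[V^\mu_{(2n)}\ot V^\nu_{(2n)},V^\la_{(2n)}]$, \ $S=\sum c^\la_{\al\be}c^\mu_{\al\ga}c^\nu_{\be\ga}$.
\Range $\ell(\la)+\ell(\mu)+\ell(\nu)\le 2n+1$.
\Graphs blocks $[\la],[\mu],[\nu]$; edges $\la\mu,\la\nu,\mu\nu$; cyclic reading.
\Rule there is no $(n+1)$-crossing.

\subsection{Direct Sum}

\subsubsection{$GL_n\times GL_m\subset GL_{n+m}$}
For $[F^{(\la^+,\la^-)}_{(n+m)},F^{(\mu^+,\mu^-)}_{(n)}\ot F^{(\nu^+,\nu^-)}_{(m)}]$,
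\[
S=\sum c^{\la^+}_{\mu^+\nu^+\de}\,c^{\la^-}_{\mu^-\nu^-\de}.
\]
\Range $\min\{\ell(\la^+)+\ell(\mu^-),\ell(\la^-)+\ell(\mu^+)\}\le n$, and the same with $\nu,m$ in place of $\mu,n$.
\Graphs blocks $[\mu^-],[\la^+],[\nu^-],[\mu^+],[\la^-],[\nu^+]$; edges $\la^+\la^-$, $\la^+\mu^+$, $\la^+\nu^+$, $\la^-\mu^-$, $\la^-\nu^-$; decreasing reading.
\Rule no $(n+1)$-nest is disjoint from $[\nu^+]\cup[\nu^-]$, and no $(m+1)$-nest is disjoint from $[\mu^+]\cup[\mu^-]$.

\subsubsection{$O_n\times O_m\subset O_{n+m}$}
For $[E^\la_{(n+m)},E^\mu_{(n)}\ot E^\nu_{(m)}]$, \ $S=\sum c^\la_{\mu\,\nu\,2\de}$.
\Range $d(\la)+d(\mu)\le 2n+1$ and $d(\la)+d(\nu)\le 2m+1$.
\Graphs blocks $[\mu'],[\la'],[\nu']$ of a common size $k\ge\max(4,\la_1,\mu_1,\nu_1)$; edges $\mu'\la',\la'\la',\la'\nu'$; increasing reading.
\Rule at most $n-d(\mu)$ edges join the first two vertices of $[\la']$, and the subgraph on $[\la']\cup[\nu']$ has width at most $m$.

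\subsubsection{$Sp_{2n}\times Sp_{2m}\subset Sp_{2(n+m)}$}
For $[V^\la_{(2n+2m)},V^\mu_{(2n)}\ot V^\nu_{(2m)}]$, \ $S=\sum c^\la_{\mu\,\nu\,(2\de)'}$.
\Range $\ell(\la)+\ell(\mu)\le 2n+1$ and $\ell(\la)+\ell(\nu)\le 2m+1$.
\Graphs blocks $[\mu],[\la],[\nu]$; edges $\mu\la,\la\la,\la\nu$; decreasing reading.
\Rule no $(n+1)$-nest is disjoint from $[\nu]$, and no $(m+1)$-nest is disjoint from $[\mu]$.

\subsection{Polarization}

\subsubsection{$GL_n\subset O_{2n}$}
The determinant of $O_{2n}$ is trivial on $GL_n$, so nothing is lost in taking $\ell(\la)\le n$ as the admissibility inequality for $\la$. We do so. For $[E^\la_{(2n)},F^{(\mu^+,\mu^-)}_{(n)}]$, \ $S=\sum c^\la_{\mu^+\mu^-(2\de)'}$.
\Range $\ell(\la)+\min\{\ell(\mu^+),\ell(\mu^-)\}\le n$.
\Graphs blocks $[\mu^+],[\la],[\mu^-]$; edges $\mu^+\la,\la\la,\la\mu^-$; increasing reading.
\Rule there is no $(n+1)$-chain.

\subsubsection{$GL_n\subset Sp_{2n}$}
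For $[V^\la_{(2n)},F^{(\mu^+,\mu^-)}_{(n)}]$, \ $S=\sum c^\la_{\mu^+\mu^-\,2\de}$. The Range, Graphs and Rule are those of 2.3.1, except that loops are permitted in $[\la]$.

\subsection{Bilinear Form}
Twisting by an even power of the determinant does not change the restriction to $H$. So in the two Rules, though not in the Range conditions, we take $(\la^+,\la^-)=(\la,\varnothing)$.

\subsubsection{$O_n\subset GL_n$}
For $[F^{(\la^+,\la^-)}_{(n)},E^\mu_{(n)}]$, \ $S=\sum c^\mu_{\al\be}c^{\la^+}_{\al\,2\ga}c^{\la^-}_{\be\,2\de}$.
\Range $2\ell(\la^+)+2\ell(\la^-)+d(\mu)\le 2n+1$.
\Graphs blocks $[\la'],[\mu']$ of a common size $k\ge\max(4,\la_1,\mu_1)$; edges $\la'\la',\la'\mu'$; increasing reading.
\Rule the width is at most $n$.

\subsubsection{$Sp_{2n}\subset GL_{2n}$}
For $[F^{(\la^+,\la^-)}_{(2n)},V^\mu_{(2n)}]$, \ $S=\sum c^\mu_{\al\be}c^{\la^+}_{\al\,(2\ga)'}c^{\la^-}_{\be\,(2\de)'}$.
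\Range $\ell(\la^+)+\ell(\la^-)+\ell(\mu)\le 2n+1$.
\Graphs blocks $[\mu],[\la]$; edges $\mu\la,\la\la$; decreasing reading.
\Rule there is no $(n+1)$-nest.

\subsection{Remarks}
As an example of 2.1.3, let $\la=\mu=\nu=(2,2)$ and place the six vertices on a hexagon. There are two LR graphs: the pair of triangles $135$, $246$, and the three diameters, each doubled. Only the second has a $3$-crossing. The multiplicity is therefore $1$ for $Sp_4$, and $2$ in higher rank.

Alternating formulas valid in every rank are classical \cite{Ki,KT}; see also \cite{EW}. The closest work on positive formulas is the following.

\begin{enumerate}
\item[(a)] {\bf Diagonal:} The rules of \cite{Li,Na} hold in every rank, but count objects of a different kind. Kwon's rule \cite{Kw2} has a stable form which differs from the Newell--Littlewood sum. Matchings with no $(n+1)$-crossing index the symplectic invariants in tensor powers of $\C^{2n}$ \cite{Su,RW}. We know of no earlier rule which, like 2.1.3, selects among the Newell--Littlewood objects for all highest weights.

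\item[(b)] {\bf Direct Sum:} Kwon \cite{Kw1,Kw2} gives positive rules in crystal models, with bijections to Littlewood--Richardson data in the stable range. Our rules select from the stable data in every rank. Rule 2.2.2 follows Kwon's strategy and is a short deduction from a theorem of Jang and Kwon \cite{JK1}.

\item[(c)] {\bf Polarization:} Positive rules in other models appear in \cite{BZ,Kw2}. To our knowledge, selection from the sums in 2.3 is new.

\item[(d)] {\bf Bilinear Form:} Selection rules are due to Sundaram \cite{Su}, Lecouvey and Lenart \cite{LL}, and Jang and Kwon \cite{JK2}; see also \cite{Fr}. Ours are variants which come at no extra cost. For $\la^-=\varnothing$, Littlewood's range was enlarged in \cite{EW}. The arXiv version of \cite{HTW} states 2.4 with separate bounds on $\ell(\la^+)$ and $\ell(\la^-)$, although its proofs bound their sum. The separate bounds do not suffice: for $Sp_4\subset GL_4$ and $\la^\pm=\mu=(1,1)$, the multiplicity is $1$ and $S=2$.
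\end{enumerate}

Reading multiplicities from a set of standard monomials closed under crystal operators is the method of Price, Stelzer and Yong \cite{PSY}, who apply it to matrix Schubert varieties. The operators on matrices are those of \cite{DK,vL}. The observation which makes the method work here is that admissibility forces the leading terms of the different relations of a branching problem to involve disjoint sets of variables.

\section{Dual Pairs, Gr\"obner Bases and Crystals}

\subsection{Branching Algebras}
Attach to each partition $\ka$ of the problem a vector space $A_\ka$ of dimension at least $\ell(\ka)$, with basis indexed by $[\ka]$. Put $L=\prod GL(A_\ka)$. The labels determine an irreducible $L$-module $\bigotimes F^\ka(A_\ka)$, where $F^\ka$ is the Schur functor. We call it the \emph{$L$-type of the labels}.

Let $\mcR$ be the polynomial ring on the space of block matrices in Table I. In the Direct Sum cases there is a second matrix, with $\nu$ in place of $\mu$, which shares the block $\la^+\la^-$ or $\la\la$ with the first.

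\begin{center}
{\bf Table I: Gram Matrices}\\[4pt]
{\small
\begin{tabular}{|l|l|l|l|l|}\hline
Case&Rows&Columns&Symmetry&Zero blocks\\ \hline
2.1.1&$\mu^+,\nu^+,\la^-$&$\mu^-,\nu^-,\la^+$&none&diagonal\\
2.1.2, 2.1.3&$\la,\mu,\nu$&same&symmetric, skew&diagonal\\
2.2.1&$\mu^-,\la^+$&$\mu^+,\la^-$&none&$\mu^-\mu^+$\\
2.2.2, 2.2.3&$\mu,\la$&same&symmetric, skew&$\mu\mu$\\
2.3.1, 2.3.2&$\mu^+,\la$&$\la,\mu^-$&$\la\la$ skew, symmetric&$\mu^+\mu^-$\\
2.4.1, 2.4.2&$\mu,\la^+,\la^-$&same&symmetric, skew&$\mu\mu,\ \la^+\la^-$\\ \hline
\end{tabular}}
\end{center}
\medskip

Let $\mcI\subset\mcR$ be generated by the Pfaffians of size $2n+2$ if $H$ is symplectic, and by the minors of size $n+1$ otherwise. For a second matrix add the same generators with $m$ in place of $n$.

\begin{prop}\label{gram}
The $L$-type of admissible labels has multiplicity $S$ in $\mcR$ and multiplicity $[V,W]$ in $\mcR/\mcI$.
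\end{prop}

\begin{proof}
The first claim follows by applying to each block one of the decompositions
\[
\Sym(A\ot B)=\bigoplus F^\de(A)\ot F^\de(B),\quad
\Sym(\Sym^2A)=\bigoplus F^{2\de}(A),\quad
\Sym(\wedge^2A)=\bigoplus F^{(2\de)'}(A).
\]

For $K=O(U)$ or $Sp(U)$, let $\mcH_K$ be the quotient of $\Sym(U\ot A)$ by the ideal generated by the quadratic $K$-invariants. It is isomorphic to the space of harmonics. So it is the sum, over admissible $\ka$, of the $K$-module labelled $\ka$ tensored with $F^\ka(A)$ \cite[Theorems 3.1 and 3.2]{HTW}. The same holds for $GL(U)$ and $\Sym(U\ot A^+\oplus U^*\ot A^-)$, with pairs of partitions. No stability hypothesis is involved. For a product of groups take the tensor product.

Form $\mcH_G$ in this way, and form $\mcH_H$ with $U^*$ in place of $U$. The $L$-type of the labels then has multiplicity $[V,W]$ in $(\mcH_G\ot\mcH_H)^H$. Since $H$ is reductive, this algebra is the ring of $H$-invariant polynomials modulo the quadratic invariants that were set to zero.

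By the first and second fundamental theorems \cite{GW}, the $H$-invariant polynomials are generated by the entries of one Gram matrix for each factor of $H$. The relations are generated by its minors or Pfaffians of the stated size. The quadratic invariants are linear forms in the entries, and their vanishing gives Table I. For Direct Sum they say that the two blocks indexed by the label of $G$ add up to zero, and we change the sign of the second pairing. For Polarization they say $Q+Q^t=0$ or $Q-Q^t=0$, where $Q$ is the block $\la\la$.
\end{proof}

\subsection{Gr\"obner Bases}
We identify a matrix entry with an edge, and a monomial with a graph.

\begin{thm}\label{gb}
\begin{enumerate}
\item[(a)] {\rm\cite{St,HT}} The $r\times r$ minors of a generic matrix are a Gr\"obner basis for any term order in which their diagonal terms lead, and likewise for the antidiagonal terms.
\item[(b)] {\rm\cite{HT}} The Pfaffians of size $2r$ of a generic skew matrix are a Gr\"obner basis for the lexicographic order with $x_{1N}>\dots>x_{12}>x_{2N}>\cdots$. Their leading terms are the $r$-nests.
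\item[(c)] {\rm\cite{JW}} For another term order these Pfaffians are a Gr\"obner basis whose leading terms are the $r$-crossings.
\end{enumerate}
\end{thm}

We combine these by the following consequence of Buchberger's criterion.
\begin{equation}\label{coprime}
\parbox{0.8\textwidth}{\it If the leading terms of several Gr\"obner bases, for one term order, involve pairwise disjoint sets of variables, then the union is a Gr\"obner basis.}
\end{equation}

\subsection{Crystals}
Fix the blocks, permitted edges and reading order of one of the Rules. Let $X$ be the set of all graphs with these edges. The weight of a graph is its degree sequence.

Suppose first that there are no loops. In $w_v(T)$, match letters as brackets, with $1$ opening and $2$ closing. The operator $e_v$ changes the last unmatched $2$ into a $1$, by moving the end of that edge from $v+1$ to $v$. The operator $f_v$ changes the first unmatched $1$ into a $2$. Each is undefined if there is no such letter, and they are inverse to each other. This is the tensor product rule for crystals. In particular, if the changed letter lies in a factor of the word, then it is the letter which the operator would change in that factor alone.

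The operators preserve the number of matched pairs, and a word has a matched pair exactly when some $1$ precedes some $2$. We obtain:

\begin{lem}\label{exchange}
Let $\widetilde T$ be $e_vT$ or $f_vT$, and let $J$ be an interval of the reading order. The factors of $w_v(T)$ and $w_v(\widetilde T)$ read along $J$ have the same length. One has a $1$ before a $2$ if and only if the other does. Edges which contribute no letter to $w_v(T)$ are unchanged.
\end{lem}

A crystal is \emph{normal} if each of its components is the crystal of a finite-dimensional irreducible module.

\begin{prop}\label{normal}
These operators, or those defined in the proof when loops are permitted, make $X$ a normal $L$-crystal. Its highest elements are the graphs whose words are all lattice words.
\end{prop}

\begin{proof}
The operators preserve the number of edges of each type, so components are finite. A finite crystal is normal if its restrictions to all Levi subalgebras of semisimple rank at most two are normal \cite[Proposition 2.4.4]{KMN}. Rank one is clear.

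Consider three vertices $v,v+1,v+2$ of a block. The edges joining them to any one outside vertex form an element of the crystal of $\Sym(\C^3)$. The edges among them form an element of the crystal of $\Sym(\wedge^2\C^3)$. Both $w_v$ and $w_{v+1}$ read these pieces in the same order, so the restriction is a tensor product of normal crystals.

Next consider disjoint pairs $\{v,v+1\}$ and $\{u,u+1\}$. The edges between them form a $2\times2$ matrix $Z$. In the factors of $w_v$ and $w_u$ given by $Z$, the matched pairs consist of the same edges. After these are removed, $Z$ is determined by its row and column sums, on which the two pairs of operators act separately. So the matrices $Z$ form a normal $\mathfrak{sl}_2\times\mathfrak{sl}_2$-crystal. The restriction of $X$ is obtained by tensoring it on both sides with crystals on which only one $\mathfrak{sl}_2$ acts. This settles the case without loops.

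In particular, take two blocks and increasing reading, so that $X$ consists of non-negative integer matrices. By the Cauchy formula its components are the crystals $B(\de)\times B(\de)$, each occurring once, where $B(\de)$ is the crystal of $F^\de$. By inspection,
\begin{equation}\label{diag}
\text{the highest element of $B(\de)\times B(\de)$ is the diagonal matrix $\operatorname{diag}(\de)$.}
\end{equation}

Now permit loops, and identify a graph with its symmetric adjacency matrix, whose diagonal is even. On square matrices, transposition fixes $\operatorname{diag}(\de)$ and exchanges row and column operators. It therefore exchanges the factors of $B(\de)\times B(\de)$. So the symmetric matrices form a normal crystal under $e_v=e_v^{\rm row}e_v^{\rm col}$ and $f_v=f_v^{\rm row}f_v^{\rm col}$, with the stated highest elements.

It remains to see that the diagonal stays even. Since the result is symmetric, either both moves take place in the submatrix $\left(\begin{smallmatrix}2a&b\\ b&2c\end{smallmatrix}\right)$ on $\{v,v+1\}$, or neither does. In the second case the diagonal is unchanged. In the first case the moves are those of the submatrix alone. Then $e_v$ sends $(a,b,c)$ to $(a,b+1,c-1)$ if $c>a$, and to $(a+1,b-1,c)$ otherwise. Likewise $f_v$ sends it to $(a-1,b+1,c)$ if $a>c$, and to $(a,b-1,c+1)$ otherwise.
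\end{proof}

Comparison of characters gives:

\begin{cor}\label{count}
Let $X_0\subset X$ be closed under all $e_v,f_v$, and let it index a weight basis of an $L$-module. The multiplicity of the $L$-type of the labels in that module is the number of LR graphs in $X_0$.
\end{cor}

With $X_0=X$, this shows that the number of LR graphs is $S$. In 2.2.2 and 2.4.1 one also uses the invariance of Littlewood--Richardson coefficients under conjugation.

\section{Proofs}

\subsection{Proofs of the Range Conditions}
By Proposition \ref{gram}, $S-[V,W]$ is the multiplicity of the $L$-type of the labels in $\mcI$. In particular it is non-negative.

\subsubsection{The conditions involving only lengths}
For (i) take $\dim A_\ka=\ell(\ka)$. The Range condition says exactly that the matrices are too small to have a minor or Pfaffian of the required size. Hence $\mcI=0$.

For (ii) let $\dim A_\ka$ be the chosen bound. Every $L$-type of $\mcR$ is then admissible and within the bounds, so it suffices to show $\mcI\ne0$. There is a minor or Pfaffian of the required size, say in the first matrix. We show that it is nonzero.

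In 2.1.1 and 2.2.1 the nonzero entries are independent variables. By the Frobenius--K\"onig theorem, the minor vanishes only if it contains an $r\times s$ zero submatrix with $r+s=n+2$. Admissibility gives $r+s\le n$. For 2.3 see \S4.4.

In the symplectic cases we need a perfect matching of the $2n+2$ indices which avoids the zero blocks. In 2.1.3 and 2.2.3 these blocks have size at most $n$, so we match the $i$th index with the $(i+n+1)$st.

In 2.4.2, let $p,q,b$ of the indices lie in $[\la^+],[\la^-],[\mu]$. Since $p+q\le2n$ and $b\le n$, we have $2\le b<p+q$. For each odd number among $p,q$, match one index of that block with one of $[\mu]$. All three remaining numbers are even. Match the rest of $[\mu]$, two at a time, into $[\la^+]$ or into $[\la^-]$. Match what remains within its own block.

\subsubsection{The conditions involving $d$}
Let $A$ be the sum of the spaces $A_\ka$ which index the symmetric matrix. The span of its minors is a quotient of $\wedge^{n+1}A\ot\wedge^{n+1}A$. Each $L$-type in this span therefore consists of diagrams with at most two columns and $2n+2$ boxes in all. By the Littlewood--Richardson rule, the diagrams of any $L$-type in the ideal generated contain such diagrams. So they satisfy $\sum d(\ka)\ge2n+2$. The same applies to the second matrix in 2.2.2. Since $d(\la^\pm)\le2\ell(\la^\pm)$, this proves (i).

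For (ii) in 2.1.2 and 2.2.2, we may assume that the inequality for $n$ is violated. Choose numbers $s_\ka$ within the bounds, for the blocks of that matrix, with sum $2n+2$. Let $\dim A_\ka=s_\ka$. Take the minor on the first $n+1$ rows and last $n+1$ columns. Its nonzero entries are independent, and its diagonal avoids the zero blocks, which have size at most $n$. So it is nonzero. The $L$-types which it generates have $d(\ka)\le|\ka|=s_\ka$, as required.

In 2.4.1 let the bounds be $p,q,D$, and put $r=n+1-p-q$. Then $2\le2r\le D\le n$, so $r<p+q$. Give $[\la^+],[\la^-],[\mu]$ the sizes $p,q,2r$. Take the minor whose rows are $[\la^+]\cup[\la^-]$ and half of $[\mu]$, and whose columns are $[\la^+]\cup[\la^-]$ and the other half. It has the form $\det\left(\begin{smallmatrix}Q&Z\\ Y^t&0\end{smallmatrix}\right)$. This is nonzero when $Q$ is the identity and $Y=Z$ consists of its first $r$ columns. The $L$-types which it generates have $d(\mu)\le|\mu|=2r\le D$. \qed

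\subsection{Proof of the Tensor Product Rule}

\subsubsection{$Sp_{2n}\subset Sp_{2n}\times Sp_{2n}$}
Each edge of an $(n+1)$-crossing has at least $n$ vertices strictly between its ends. Blocks have at most $n$ vertices, so no such edge lies inside a block. By Theorem \ref{gb}(c) and \eqref{coprime}, the Pfaffians together with the variables of the diagonal blocks form a Gr\"obner basis. Thus the graphs in $X$ with no $(n+1)$-crossing are a basis of $\mcR/\mcI$.

Let $K$ be a crossing in $T$, and let $\widetilde T$ be $e_vT$ or $f_vT$. Draw the vertices on a circle, so that a crossing is a set of pairwise crossing chords. Let $K_0$ consist of the edges of $K$ which end at $v$ or $v+1$. There are at most two.

A chord from $v$ or $v+1$ to $u$ crosses a given edge of $K\setminus K_0$ exactly when $u$ lies in a certain interval of the cyclic reading order. Let $J$ be the intersection of these intervals. Chords from $v$ to $u$ and from $v+1$ to $u'$ cross exactly when $u$ is read before $u'$, that is, when they give a $1$ before a $2$. By Lemma \ref{exchange}, $\widetilde T$ has $|K_0|$ mutually crossing edges from $\{v,v+1\}$ to $J$. With $K\setminus K_0$ they form a crossing of size $|K|$.

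Since $e_v$ and $f_v$ are mutually inverse, the largest size of a crossing is constant on components. Corollary \ref{count} and Proposition \ref{gram} give the Rule. \qed

\smallskip
The number of blocks played no role. The same rule therefore counts the invariants in a tensor product of any number of irreducible $Sp_{2n}$-modules.

\subsubsection{$O_n\subset O_n\times O_n$}
We show that the same graphs admit no rule of this form for $O_4$. Take $\la=\nu=(2,2)$. For $\mu=(1,1)$ the only LR graph is $T_1=\{14,15,25,26,36\}$. For $\mu=(2)$ it is $T_2=\{13,15,25,26,36\}$. The Clebsch--Gordan formula for $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$ gives the multiplicities $1$ and $0$. So $T_1$ must be kept and $T_2$ discarded.

Doubling the edge $14$ of $T_1$ and applying $e_3$ produces a graph which contains $T_2$. Hence the graphs to be kept cannot be a union of crystal components defined by forbidding sets of distinct edges.

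\subsection{Proofs of the Direct Sum Branching Rules}
We first show that in 2.2.1 and 2.2.3 the operators preserve the existence of a nest of given size which avoids the blocks of $\nu$, or those of $\mu$. Let $K$ be such a nest. If it misses $\{v,v+1\}$ or contains the edge $(v,v+1)$, it is unchanged.

Otherwise one or two edges of $K$ end in $\{v,v+1\}$, and these ends are all smaller ends or all larger ends. We may replace these edges by any nest of the same size from $\{v,v+1\}$ to $J$. Here $J$ consists of the vertices on the same side of $v$ which lie strictly between the ends of the neighbouring edges of $K$ and outside the excluded blocks. By the order of the blocks, $J$ is an interval among the vertices which may be joined to $v$. In the decreasing reading order, two such edges are nested exactly when they give a $1$ before a $2$. Lemma \ref{exchange} supplies the replacement.

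By Corollary \ref{count}, it remains in these two cases to show that the graphs obeying the Rule are a basis of $\mcR/\mcI$.

\subsubsection{$GL_n\times GL_m\subset GL_{n+m}$}
Take a generic matrix with rows $[\mu^-],[\la^+],[\nu^-]$ and columns $[\mu^+],[\la^-],[\nu^+]$, and an antidiagonal term order. By Theorem \ref{gb}(a), the two families of minors are Gr\"obner bases whose leading terms are the two families of nests. We check the hypothesis of \eqref{coprime} for these bases and the variables of the four corner blocks.

A nest through the entry $(i,j)$ of the block $\mu^-\mu^+$ has at most $i+j-1<n$ edges. So this block is absent from the first family. Likewise $\nu^-\nu^+$ is absent from the second. The other two corners occur in neither.

Let $p=\ell(\la^+)$ and $q=\ell(\la^-)$, so that $p+q\le n+m$. If the entry $(i,j)$ of the block $\la^+\la^-$ lies in a nest of the first family, then $n\le(p-i)+(q-j)$, whence $i+j\le m$. If it lies in a nest of the second family, then $m\le(i-1)+(j-1)$. These inequalities exclude each other. \qed

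\subsubsection{$O_n\times O_m\subset O_{n+m}$}
Here we use skew duality. Give $\mathfrak{so}_{2k}$ the simple roots $\al_0=-\epsilon_1-\epsilon_2$ and $\al_i=\epsilon_i-\epsilon_{i+1}$ for $1\le i<k$. Let $M_n(\ka)$ be its irreducible module of highest weight $\sum_i(\ka'_i-n/2)\epsilon_i$. Then
\[
\wedge(\C^n\ot\C^k)=\bigoplus E^\ka_{(n)}\ot M_n(\ka),
\]
summed over admissible $\ka$ with $\ka_1\le k$ \cite{Ho}. The see-saw identities are
\begin{align}
[E^\la_{(n+m)},E^\mu_{(n)}\ot E^\nu_{(m)}]&=[M_n(\mu)\ot M_m(\nu),M_{n+m}(\la)],\label{ss1}\\
[F^\la_{(n)},E^\mu_{(n)}]&=[M_n(\mu),F^{\la'}_{(k)}],\label{ss2}
\end{align}
where in \eqref{ss2} the weights of $\mathfrak{gl}_k$ are shifted by $n/2$. We quote the next result with the order of the vertices reversed.

\begin{thm}[{\cite[\S3]{JK1}}]\label{jk}
Let $N\ge4$. The loopless graphs on $N$ vertices of width at most $m$ form the crystal of the $\mathfrak{so}_{2N}$-module $M_m(\varnothing)$. The weight is the degree sequence shifted by $-m/2$. The operator $e_0$ deletes one edge $(1,2)$, and $e_1,\dots,e_{N-1}$ are the operators of \S3.3 for the increasing reading order.
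\end{thm}

\begin{lem}\label{model}
Let $B$ and $C$ be the first and last $k$ of $2k$ vertices. Let $Y_m(\nu)$ consist of the loopless graphs of width at most $m$ which have no edge inside $C$, degrees $\nu'$ on $C$, and lattice words at $C$. Under the operators indexed by $0,\dots,k-1$, it is the crystal of $M_m(\nu)$.
\end{lem}

\begin{proof}
These operators change neither the edges inside $C$ nor the degrees on $C$. Their nodes in the Dynkin diagram are not adjacent to $k+1,\dots,2k-1$, so they preserve the lattice condition at $C$. By Theorem \ref{jk}, $Y_m(\nu)$ is a normal $\mathfrak{so}_{2k}$-crystal.

Let $T$ be a highest element. Suppose it has an edge $(i,j)$ inside $B$, and choose one with $i$ minimal and then $j$ minimal. If $j>i+1$, then $w_{j-1}(T)$ begins with $2$. If $j=i+1$ and $i>1$, then $w_{i-1}(T)$ begins with $2$. If $(i,j)=(1,2)$, then $e_0T$ is defined. Each case is impossible, so $T$ is bipartite. By \eqref{diag}, $T=\operatorname{diag}(\nu')$.

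Distinct edges of this graph cross, so a path contains at most one of them. Its width is thus at most $d(\nu)\le m$. Hence it belongs to $Y_m(\nu)$ and is the only highest element.
\end{proof}

By the tensor product rule for crystals, \eqref{ss1} counts the $T\in Y_m(\nu)$ which have degrees $\la'-\mu'$ on $B$ and satisfy
\[
\varepsilon_0(T)\le n-d(\mu),\qquad \varepsilon_i(T)\le\mu'_i-\mu'_{i+1}\quad(1\le i<k).
\]
Here $\varepsilon_0(T)$ is the number of edges $(1,2)$, and $\varepsilon_i(T)$ is the number of unmatched $2$'s in $w_i(T)$.

In an LR graph of 2.2.2, the edges of type $\mu'\la'$ are read first. They therefore form a highest bipartite graph, which is $\operatorname{diag}(\mu')$ by \eqref{diag}. They contribute the prefix $1^{\mu'_i}2^{\mu'_{i+1}}$ to the $i$th word of $[\la']$. So that word is a lattice word exactly when the remaining graph has $\varepsilon_i\le\mu'_i-\mu'_{i+1}$. Deleting $[\mu']$ is thus a bijection from the LR graphs obeying the Rule to the graphs just counted. \qed

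\subsubsection{$Sp_{2n}\times Sp_{2m}\subset Sp_{2(n+m)}$}
Take a generic skew matrix on $[\mu],[\la],[\nu]$. Apply Theorem \ref{gb}(b) to the Pfaffians on $[\mu]\cup[\la]$ and to those on $[\la]\cup[\nu]$. We check the hypothesis of \eqref{coprime} for these two bases and the variables of types $\mu\mu$, $\nu\nu$, $\mu\nu$.

If an $(n+1)$-nest had an edge inside $[\mu]$, all its $n+1$ smaller ends would lie in $[\mu]$. This is impossible since $\ell(\mu)\le n$. Likewise no $(m+1)$-nest has an edge inside $[\nu]$. The type $\mu\nu$ occurs in neither family.

Let $a=\ell(\la)\le n+m$, and consider the edge joining the $i$th and $j$th vertices of $[\la]$, with $i<j$. In a nest, at most $(j-i-1)/2$ edges lie inside it. If it belongs to an $(n+1)$-nest on $[\mu]\cup[\la]$, then
\[
n\le(a-j)+\tfrac12(j-i-1),\qquad\text{so}\qquad i+j\le2m-1.
\]
If it belongs to an $(m+1)$-nest on $[\la]\cup[\nu]$, then
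\[
m\le(i-1)+\tfrac12(j-i-1),\qquad\text{so}\qquad i+j\ge2m+3.
\]
These inequalities exclude each other. \qed

\subsection{Proofs of the Polarization Branching Rules}
Let the blocks $[\mu^+],[\la],[\mu^-]$ have sizes $p,a,q$, where $a\le n$ and $p+q\le n$. Take a generic matrix with rows $[\mu^+],[\la]$ and columns $[\la],[\mu^-]$, and write $(z_{ij})$ for its block $\la\la$. Use the lexicographic order in which lower rows are larger, and within a row the entries increase to the right. The leading term of every minor is then its diagonal.

A diagonal through an entry of the corner block $\mu^+\mu^-$ has at most $p+q-1$ entries. A diagonal through $z_{ji}$ with $j\ge i$ has at most $(i-1)+1+(a-j)\le a$ entries. So none of these variables occurs in the leading term of a minor of size $n+1$.

The linear equations of Table I are the corner entries, the forms $z_{ji}\pm z_{ij}$ for $j>i$, and in 2.3.1 the entries $z_{ii}$. Their leading terms are among the variables just listed. By Theorem \ref{gb}(a) and \eqref{coprime}, the graphs in $X$ with no $(n+1)$-chain are a basis of $\mcR/\mcI$.

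Moreover the diagonal of any minor of size $n+1$ is an $(n+1)$-chain in $X$. So $\mcI\ne0$ when such a minor exists, as was needed in \S4.1. By Corollary \ref{count}, it remains to show that the operators preserve the existence of an $(n+1)$-chain.

\subsubsection{$GL_n\subset O_{2n}$}
Let $K$ be an $(n+1)$-chain in $T$, and let $\widetilde T$ be $e_vT$ or $f_vT$. Call an edge from $\{v,v+1\}$ to $u$ \emph{left} if $u<v$, and \emph{right} if $u>v+1$. Two edges of the same kind form a chain exactly when they give a $1$ before a $2$. A left edge followed by a right edge always forms a chain.

Suppose $(v,v+1)\notin K$. The left edges of $K$ are consecutive and number at most two. They may be replaced by any equally long chain of left edges whose smaller ends lie strictly between the smaller ends of the neighbouring edges of $K$. Lemma \ref{exchange} provides such a chain in $\widetilde T$. The right edges are treated in the same way, using larger ends. The two replacements do not interfere, since any left edge may precede any right edge.

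Suppose $(v,v+1)\in K$, where $v$ is the $i$th vertex of $[\la]$. The earlier edges of $K$ have distinct larger ends among the first $i$ vertices of $[\la]$. The later edges have distinct smaller ends among the last $a-i$. There are $n\ge a$ such edges in all, so every one of these ends occurs. Hence $K$ contains three consecutive edges
\[
(u,v),\quad(v,v+1),\quad(v+1,u').
\]

Let $J$ be the interval strictly between the smaller end of the preceding edge and the larger end of the following edge. If either edge is absent, omit that bound. By Lemma \ref{exchange}, the factor of $w_v(\widetilde T)$ along $J$ contains a left letter, a right letter, and a $1$ before a $2$. If this $1$ and $2$ are of the same kind, they form a $3$-chain with any letter of the other kind. If not, they form a $3$-chain with $(v,v+1)$. Either chain can replace the three displayed edges, because the preceding edge has larger end below $v$ and the following edge has smaller end above $v+1$. \qed

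\subsubsection{$GL_n\subset Sp_{2n}$}
Consider sequences of nonzero entries of the adjacency matrix whose row and column indices both increase strictly. The map $(k,l)\mapsto(\min(k,l),\max(k,l))$ takes such a sequence to a chain, and every chain is such a sequence. These sequences are the crossings of the bipartite graph defined by the matrix. By \S4.2.1, the row and column operators preserve their greatest length. Hence so do $e_v$ and $f_v$. \qed

\subsection{Proofs of the Bilinear Form Branching Rules}

\subsubsection{$O_n\subset GL_n$}
By \eqref{ss2} and Lemma \ref{model}, the multiplicity counts the elements of $Y_n(\mu)$ which have degrees $\la'$ and lattice words on the first block. These are the LR graphs of width at most $n$. \qed

\subsubsection{$Sp_{2n}\subset GL_{2n}$}
Repeat the proof of 2.2.3 without the block $[\nu]$ and without the second family of Pfaffians. The bound on $\ell(\la)$ served only to separate the two families, so it is not needed. \qed

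\end{document}
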